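\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\title[Mixed problems on domains tending to infinity]{The principal eigenvalue of periodic nonsymmetric mixed problems on domains tending to infinity in several directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal eigenvalue of a general elliptic operator on a cylinder whose base is dilated, with Neumann conditions on the boundary of the base. We identify its limit for periodic coefficients when the base is planar with almost everywhere irrational normal, and for translation invariant coefficients in every dimension. Without symmetry of the operator, the limit is a global quantity that depends on the shape of the base. For periodic coefficients and a three-dimensional base the limit may fail to exist, even for a ball.
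\end{abstract}
\maketitle

\section{Introduction}

Let $2\le p\le n$, let $D\subset\R^p$ be a bounded $C^1$ domain with outer normal $\nu$, and let $\omega\subset\R^{n-p}$ be a bounded Lipschitz domain. We write the points of $\Omega_\ell=\ell D\times\omega$ as $x=(y,z)$ and denote by $\lambda_\ell^1$ the principal eigenvalue of
\begin{equation}\label{P}
\left\{\begin{aligned}
&Lu:=-\Div(A\nabla u)+b\cdot\nabla u+cu=\lambda u&&\text{in }\Omega_\ell,\\
&u=0&&\text{on }\ell D\times\partial\omega,\\
&(A\nabla u)\cdot\nu=0&&\text{on }\partial(\ell D)\times\omega.
\end{aligned}\right.
\end{equation}
The coefficients are $\Z^p$-periodic in $y$, and $A$ need not be symmetric. We allow $p=n$. In that case there is no variable $z$, and \eqref{P} is equivalent to the Neumann problem in $D$ for
\begin{equation}\label{hom}
-\eps^2\Div\big(A(y/\eps)\nabla u\big)+\eps\, b(y/\eps)\cdot\nabla u+c(y/\eps)u=\lambda u,\qquad \eps=1/\ell .
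\end{equation}
Our starting point is the following result of \cite{CRS} on cylinders growing in one direction.

\begin{thma}[Chipot--Roy--Shafrir]
Let $\Omega_\ell=(-\ell,\ell)\times\omega$, let $A=A(z)$ be symmetric and $b=c=0$. Then $\lambda_\ell^1$ tends to the smaller of the spectral thresholds of the two half-cylinders. This limit lies strictly below the first eigenvalue of the section, unless the first eigenfunction of the section satisfies the Neumann condition at the ends.
\end{thma}

For several directions, \cite{CRS} shows that the gap persists but does not identify the limit. Roy and Shafrir \cite{RS} did so for smooth bases and the same class of operators: the limit is the infimum, over all directions, of one-directional thresholds. It is thus decided at a single boundary point and is the same for all $D$.

The main goal of this article is to find the limit for general operators. Two functions enter the answer. The first is the eigenvalue $\mu(\xi)$, $\xi\in\R^p$, for which $Lu=\mu(\xi)u$ has a positive solution $e^{\xi\cdot y}W$ in $\R^p\times\omega$, with $W$ periodic in $y$ and zero on $\R^p\times\partial\omega$. The second is the threshold $Z(\nu,\xi)$, $\xi\perp\nu$, of the half-cylinder $\{y\cdot\nu<0\}\times\omega$ for functions growing like $e^{\xi\cdot y}$ along its boundary. It is defined in Section~\ref{s:half}. Let $\Lambda(D)$ be the supremum of the numbers $\lambda$ for which there is a Lipschitz function $\phi$ on $\overline D$ with
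\begin{equation}\label{HJ}
\mu(\nabla\phi)\ge\lambda\ \text{ a.e. in }D,\qquad Z(\nu,\nabla_\tau\phi)\ge\lambda\ \text{ a.e. on }\partial D.
\end{equation}
Here $\nabla_\tau$ is the tangential gradient. A direction is \emph{irrational} if it is not parallel to an integer vector. The next statement combines Theorems~\ref{t:lim}, \ref{t:shape}, \ref{t:three} and \ref{t:sym}.

\begin{maintheorem}
{\rm(i)} Suppose that $p=2$ and $\nu$ is irrational a.e.\ on $\partial D$, or that $p\ge2$ and the coefficients do not depend on $y$. Then
\[\lim_{\ell\to\infty}\lambda_\ell^1=\Lambda(D).\]

{\rm(ii)} This limit depends on the shape of $D$. For a suitable constant matrix $A$ and $b=c=0$, it takes infinitely many values on ellipses.

{\rm(iii)} For $p=3$ there are smooth periodic coefficients for which $\lambda_\ell^1$ has no limit, although $D$ is a ball.

{\rm(iv)} If $A$ is symmetric and $b=0$, then for every $p\ge2$ and every $D$ the limit exists and equals the infimum of $Z(\nu,0)$ over irrational $\nu$.
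\end{maintheorem}

The hypothesis on $\nu$ in (i) holds for every strictly convex or real-analytic planar domain. The cause of (ii) is that boundary layers can carry a current around $\partial D$, which no single half-space detects. The cause of (iii) is a current along a closed loop of size $\sqrt\ell$ near a point with rational normal. Whether this loop lowers the eigenvalue depends on $\ell$ modulo the period.

With Dirichlet conditions, the principal eigenvalue of \eqref{hom} tends to $\max\mu$ for every $D$, see Capdeboscq \cite{C}. The Neumann problem for \eqref{hom} was solved in dimension one by Allaire, Capdeboscq and Puel \cite{ACP}, who found that the limit depends on the fractional part of $\ell$. Piatnitski and Rybalko \cite{PR} obtained a Hamilton--Jacobi limit with effective boundary conditions for cylinders that are long in one direction. Coefficients that do not oscillate are treated in \cite{PRR}, and nonlinear versions of Theorem~A in \cite{ERS,RRR}. To our knowledge, the limit was not known for periodic or nonsymmetric coefficients when $p\ge2$. The special role of rational normals is familiar from other boundary layer problems \cite{BDLS,CK,FK,GM}. Our tools include the minimax principle of Donsker--Varadhan and Holland \cite{DV,H}, the IMS localization formula, and the description of subsolutions by path integrals from weak KAM theory \cite{FS}.

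Section~\ref{s:pre} contains the minimax principle and some operations on its trial fields. Section~\ref{s:half} deals with $\mu$ and $Z$, and Section~\ref{s:lim} proves (i). In Section~\ref{s:model} we prove (ii) for a variant of the model problem of \cite{CRS}, and in Section~\ref{s:three} we use the same model to prove (iii). Section~\ref{s:add} contains (iv) and the gap criterion for periodic coefficients.

\section{Preliminaries}\label{s:pre}

We assume that $A,b,c$ are real, bounded and measurable, that $A\zeta\cdot\zeta\ge\lambda_A|\zeta|^2$ with $\lambda_A>0$, and that the coefficients are continuous in $y$, uniformly with respect to $z$. In the \emph{invariant case}, when they do not depend on $y$, we put $\GG=\R^p$. Otherwise $\GG=\Z^p$.

A unit vector $\nu$ is \emph{generic} if $\{k\cdot\nu:k\in\GG\}$ is dense in $\R$. For $\GG=\Z^p$ this means that $\nu$ is irrational. If $\nu$ is generic and $\delta>0$, there is $L_\delta\ge1$ such that for all $y,y'$ some $k\in\GG$ satisfies
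\begin{equation}\label{rec}
|y'+k-y|\le L_\delta,\qquad |(y'+k-y)\cdot\nu|\le\delta .
\end{equation}
Indeed, first bring $y'$ within distance $\sqrt p$ of $y$, and then use finitely many $k$ for which the numbers $k\cdot\nu$ are $\delta$-dense in $[-\sqrt p,\sqrt p]$.

Below, $E$ is $\R^p$, a half-space $H_\nu=\{y\cdot\nu<0\}$, or $\ell D$ with $\ell$ large. Its boundary layer of depth $T$ is
\[E^T=\{y\in\overline E:\dist(y,\partial E)<T\}.\]
Let $U$ be relatively open in $\overline E$. A \emph{test function} on $U$ is a Lipschitz function with compact support in $U\times\omega$. It need not vanish on $\partial E\times\omega$. A \emph{potential} on $U$ is an element of $H^1_{\rm loc}(U\times\omega)$. We put
\[\|F\|_*=\sup\|uF\|_2/\|u\|_{H^1},\]
the supremum being over test functions $u$.

Let $V(\Omega_\ell)$ be the closure in $H^1(\Omega_\ell)$ of the test functions on $\ell\overline D$. Problem \eqref{P} is associated with the form
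\[\mathcal E(u,v)=\int A\nabla u\cdot\nabla v+(b\cdot\nabla u+cu)v\]
on this space. By the Krein--Rutman theorem and the De Giorgi--Nash--Moser estimates, $\lambda_\ell^1$ has an eigenfunction $f$ and an adjoint eigenfunction $f^*$ that are positive and continuous on $\ell\overline D\times\omega$. By G\aa rding's inequality, $\lambda_\ell^1$ is bounded below.

For a vector field $g$ we set
\[G(u,g)=A(\nabla u+ug)\cdot(\nabla u-ug)+u\,b\cdot(\nabla u+ug)+cu^2 .\]
Thus $\int G(u,\nabla\psi)=\mathcal E(e^\psi u,e^{-\psi}u)$. The expression $G$ is concave in $g$, and
\begin{equation}\label{Gup}
G(u,g)\le C(|\nabla u|^2+u^2)-\tfrac12\lambda_Au^2|g|^2 .
\end{equation}

\begin{definition}
A field $g\in L^2_{\rm loc}(U\times\omega)$ is $(\lambda,\eps)$-admissible on $U$ if
\[\int G(u,g)\ge\lambda\|u\|_2^2-\eps\|u\|_{H^1}^2\]
for all test functions $u$ on $U$. For $\eps=0$ we call it $\lambda$-admissible. A potential is admissible if its gradient is.
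\end{definition}

We always have $\eps\le1$ and $\lambda$ in a fixed bounded set. Constants $C$ depend only on this set, on $\lambda_A$, on the bounds for the coefficients, on $\omega$ and on $D$. By \eqref{Gup}, every admissible field satisfies
\begin{equation}\label{tame}
\|g\|_*\le C .
\end{equation}
We need the principle of \cite{DV,H} in the following uniform form.

\begin{proposition}\label{p:H}
{\rm(i)} The potential $\psi_0=\frac12\log(f/f^*)$ is $\lambda_\ell^1$-admissible on $\ell\overline D$.

{\rm(ii)} If some potential is $(\lambda,\eps)$-admissible on $\ell\overline D$, then $\lambda_\ell^1\ge\lambda-C\eps$.
\end{proposition}

\begin{proof}
Put $w=\sqrt{ff^*}$, normalized by $\|w\|_2=1$, and $g_0=\nabla\psi_0$. For a test function $u=w\eta$, expansion of the products gives
\[\int G(u,g_0)=\mathcal E(f\eta,f^*\eta)=\int w^2A\nabla\eta\cdot\nabla\eta+\tfrac12\mathcal E(f,f^*\eta^2)+\tfrac12\mathcal E(f\eta^2,f^*).\]
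The last two terms add up to $\lambda_\ell^1\|u\|_2^2$, which proves (i). Taking $u=u(z)$ and using \eqref{Gup}, we also get $\lambda_\ell^1\le C$.

For (ii), let
\[J=f^*A\nabla f-fA^T\nabla f^*-bff^*=-\partial_gG(w,g_0).\]
Let $\psi$ be a potential with $\|\nabla\psi\|_*<\infty$, and let $\theta$ be its truncation at $\pm m$. Then $f\theta$ and $f^*\theta$ belong to $V(\Omega_\ell)$, so
\begin{equation}\label{divJ}
\int_{\{|\psi|<m\}}J\cdot\nabla\psi=\mathcal E(f,f^*\theta)-\mathcal E(f\theta,f^*)=0 .
\end{equation}
The function $G(w,g_0)$ is the integrand of $\mathcal E(f,f^*)=\lambda_\ell^1$, so it is integrable. Moreover,
\[G(w,g_0)+J\cdot g_0=A\nabla w\cdot\nabla w+w^2Ag_0\cdot g_0+w\,b\cdot\nabla w+cw^2 .\]
Integrate this over $\{|\psi_0|<m\}$, use \eqref{divJ} and let $m\to\infty$. We obtain $\|w\|_{H^1}+\|wg_0\|_2\le C$. Since $0\le w\le f+f^*$, we have $w\in V(\Omega_\ell)$.

Now $J/w\in L^2$, and \eqref{divJ} yields $\int J\cdot\nabla\psi=0$. By concavity,
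\[\int G(w,\nabla\psi)\le\int G(w,g_0)-\int J\cdot\nabla(\psi-\psi_0)=\lambda_\ell^1 .\]
If $\psi$ is $(\lambda,\eps)$-admissible, then by \eqref{tame} and density the left side is at least $\lambda-\eps\|w\|_{H^1}^2$.
\end{proof}

For $y\in\overline E$ let $Q(y)=(B_1(y)\cap E)\times\omega$, and let $\bar\psi(y)$ be the mean of $\psi$ over $Q(y)$. The sets $Q(y)$ are uniformly Lipschitz, so the Sobolev inequality gives
\begin{equation}\label{sob}
\|F\|_*\le C\sup_y\|F\|_{L^{2n}(Q(y))}.
\end{equation}

\begin{lemma}\label{l:osc}
If $\psi$ is admissible on $B_3(y)\cap\overline E$, then
\[\|\psi-\bar\psi(y)\|_{L^{2n}(Q(y))}\le C,\qquad|\bar\psi(y')-\bar\psi(y)|\le C\quad\text{for }|y'-y|\le1 .\]
\end{lemma}

\begin{proof}
Inserting cut-off functions in \eqref{tame} gives $\int_{B_r}|\nabla\psi|^2\le Cr^{n-2}$ for every ball with $B_{2r}\subset Q(y)$. Hence $\psi$ has bounded mean oscillation on these balls. On a bounded Lipschitz domain, this bounds the oscillation of $\psi$ in $L^q$ for each $q<\infty$, by the John--Nirenberg inequality and a chain argument (see \cite{S}). The second estimate follows because $|Q(y)\cap Q(y')|$ is bounded below.
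\end{proof}

Thus $\bar\psi$ is Lipschitz on scales larger than one, with a uniform constant. The lemma needs a margin of bounded width inside $U$. We shall always start from sets enlarged by such margins, without further comment.

\begin{lemma}\label{l:op}
Let all the given fields and potentials be $(\lambda,\eps)$-admissible, and let $\eta\le1$.

{\rm(i)} Convex combinations of these fields are $(\lambda,\eps)$-admissible. If $\|e\|_*\le\eta$, then $g+e$ is $(\lambda,\eps+C\eta)$-admissible.

{\rm(ii)} If $\xi$ is a constant with $|\xi|\le C$ and $t=2\eps/\lambda_A\le1$, then $(1-t)g+t\xi$ is $(\lambda-C\eps)$-admissible.

{\rm(iii)} Let $\chi_i=\chi_i(y)$ be a locally finite family of Lipschitz functions with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|\le\eta$. If $g_i$ is admissible near the support of $\chi_i$, then $\sum\chi_i^2g_i$ is $(\lambda,\eps+C\eta)$-admissible. The same holds for the potential $\sum\chi_i^2\psi_i$, provided that for each $y$ there is a number $m(y)$ with
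\[\sum_i\big(1+|\bar\psi_i(y)-m(y)|\big)\sup_{B_1(y)}|\nabla\chi_i|\le\eta .\]

{\rm(iv)} Let $\Theta$ be a $C^1$ diffeomorphism of $U'\subset\overline{E'}$ onto $U\subset\overline E$. Suppose that $|D\Theta-I|\le\delta$ and, except in the invariant case, that $|\Theta(y)-y-k|\le\delta$ for some $k\in\Z^p$. If $\psi$ is admissible on $U$, then $\psi(\Theta(y),z)$ is $(\lambda,\eps+\varpi(\delta))$-admissible on $U'$. Here $\varpi(\delta)\to0$ as $\delta\to0$, independently of $U$, $\Theta$ and $\psi$.
\end{lemma}

\begin{proof}
Part (i) follows from concavity and \eqref{tame}. Part (ii) follows from concavity and the bound $G(u,\xi)\ge\frac12\lambda_A|\nabla u|^2-Cu^2$.

For (iii), we have $G(u,\sum\chi_i^2g_i)\ge\sum\chi_i^2G(u,g_i)$ and
\[|G(\chi u,g)-\chi^2G(u,g)|\le C|u\nabla\chi|\,\big(|\chi\nabla u|+|\chi u|+|\chi ug|+|u\nabla\chi|\big).\]
By \eqref{tame}, $\sum\|\chi_iug_i\|_2^2\le C\sum\|\chi_iu\|_{H^1}^2\le C\|u\|_{H^1}^2$. The first claim follows from the Cauchy--Schwarz inequality. On $Q(y)$, the gradient of $\sum\chi_i^2\psi_i$ differs from $\sum\chi_i^2\nabla\psi_i$ by $\sum(\psi_i-m(y))\nabla\chi_i^2$. By Lemma~\ref{l:osc} and \eqref{sob}, this difference has $\|\cdot\|_*\le C\eta$, and (i) applies.

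In (iv), the change of variables perturbs the coefficients and the measure by a uniformly small amount. By \eqref{tame}, each term of $\int G$ is controlled by $\|u\|_{H^1}^2$.
\end{proof}

We refer to (iii) as \emph{gluing} and to (iv) as \emph{transplanting}. The latter is mostly used as follows. Let $R\ge1$. Suppose that within distance $4R$ of $y\in\partial E$ and of $y'\in\partial E'$, both sets lie below graphs over $\nu^\perp$ of slope at most $\delta/R$. Suppose also that $k\in\GG$ satisfies $|y'+k-y|\le R$ and $|(y'+k-y)\cdot\nu|\le\delta$. Then translation by $k$, followed by a shear in the direction $\nu$, maps $B_R(y')\cap\overline{E'}$ into $\overline E$, boundary to boundary, and satisfies (iv) with $C\delta$ in place of $\delta$.

\section{The problems on the whole cylinder and on a half-cylinder}\label{s:half}

\begin{definition}
Let $\nu$ be generic, $\xi\perp\nu$ and $T\ge4$. We denote by $Z_T(\nu,\xi)$ the supremum of the $\lambda$ for which there is a $\lambda$-admissible potential $\psi$ on $H_\nu^T$ with $\bar\psi(y)-\xi\cdot y$ bounded on $\partial H_\nu$. We put $Z(\nu,\xi)=\lim_{T\to\infty}Z_T(\nu,\xi)$.
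\end{definition}

The limit exists and is finite, since $Z_T$ is nonincreasing in $T$ and $\psi=\xi\cdot y$ gives a lower bound. The first lemma shows that this definition extends the usual ones.

\begin{lemma}\label{l:id}
{\rm(i)} $\mu(\xi)$ is the largest $\lambda$ for which there is a $\lambda$-admissible potential on $\R^p$ with $\bar\psi-\xi\cdot y$ bounded.

{\rm(ii)} In the invariant case, $Z_T(\nu,\xi)$ is the principal eigenvalue of $L$ for functions $e^{\xi\cdot y}W(y\cdot\nu,z)$, with the Neumann condition at $y\cdot\nu=0$ and the Dirichlet condition at $y\cdot\nu=-T$ and on $\partial\omega$.
\end{lemma}

\begin{proof}
In (i) use the lattice $\Z^p$, and in (ii) any lattice of $\nu^\perp$. Let $f=e^{\xi\cdot y}W$ and $f^*=e^{-\xi\cdot y}W^*$ be the positive eigenfunctions with periodic $W,W^*$. In case (ii), uniqueness shows that $W$ depends only on $y\cdot\nu$ and $z$. The proof of Proposition~\ref{p:H}(i) shows that $\frac12\log(f/f^*)$ is admissible at the level of the eigenvalue.

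Conversely, let $\psi$ be $\lambda$-admissible with bounded deviation from $\xi\cdot y$. Average the lattice translates of $\psi-\xi\cdot y$ over large boxes and take a weak limit in $H^1_{\rm loc}$. By concavity we obtain a $\lambda$-admissible potential of the form $\xi\cdot y+{}$periodic. Slowly varying cut-offs extend the admissibility inequality to periodic test functions, integrated over one cell. The proof of Proposition~\ref{p:H}(ii), carried out on that cell, shows that $\lambda$ is at most the eigenvalue.
\end{proof}

In particular, $\mu$ is concave. By Lemma~\ref{l:osc}, each of the inequalities $\mu(\xi)\ge\lambda$ and $Z(\nu,\xi)\ge\lambda$ implies $|\xi|\le C$.

The next lemma produces a bounded deviation from a sublinear one. It needs no Diophantine condition, because the tolerance $\delta$ in Lemma~\ref{l:op}(iv) does not depend on the size of the set.

\begin{lemma}\label{l:av}
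Let $\eps_j\to0$ and $R_j,T_j\to\infty$, and consider the condition
\begin{equation}\label{aff}
\bar\psi_j(y)=\bar\psi_j(y_j)+\xi\cdot(y-y_j)+o(R_j).
\end{equation}

{\rm(i)} If $\psi_j$ is $(\lambda,\eps_j)$-admissible on $B_{R_j}(y_j)$ and \eqref{aff} holds uniformly on $B_{R_j/2}(y_j)$, then $\mu(\xi)\ge\lambda$.

{\rm(ii)} Let $\nu$ be generic, $\xi\perp\nu$ and $y_j\in\partial E_j$. Suppose that in $B_{R_j}(y_j)$ the set $E_j$ lies below a graph over $\nu^\perp$ whose slope tends to zero uniformly. If $\psi_j$ is $(\lambda,\eps_j)$-admissible on $B_{R_j}(y_j)\cap E_j^{T_j}$ and \eqref{aff} holds uniformly on $B_{R_j/2}(y_j)\cap\partial E_j$, then $Z(\nu,\xi)\ge\lambda$.
\end{lemma}

\begin{proof}
We prove (ii). Fix $T$ and a small $\eps$. Choose $\delta$ with $\varpi(C\delta)\le\eps$, and put $R=(L_\delta+T)/\eps$. Let $P_j(v)$ be the point of $\partial E_j$ over $y_j+v$, $v\in\nu^\perp$. By \eqref{aff},
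\[F_j(v):=\bar\psi_j(P_j(v))-\bar\psi_j(y_j)-\xi\cdot v=o(R_j).\]

Fix $v_0\in\partial H_\nu$. Let $v$ run over the points of a unit grid of $\nu^\perp$ in a cube of side $R_j/(4p)$ centered at $0$. For large $j$, we use \eqref{rec} with $y'=v_0$, $y=P_j(v)$ and transplant $\psi_j-\bar\psi_j(P_j(v))$ to $B_R(v_0)\cap H_\nu^T$. The resulting potential $\psi^v$ is $(\lambda,2\eps)$-admissible. For grid points $v'$ with $|v'|<R$ it satisfies
\[\bar\psi^v(v_0+v')=\xi\cdot v'+F_j(v+v')-F_j(v)+O(L_\delta).\]
The average of $F_j(v+v')-F_j(v)$ over $v$ telescopes, and is $O(R/R_j)\sup|F_j|=o(1)$. Fix $j$ large, average the $\psi^v$ and add $\xi\cdot v_0$. We obtain a $(\lambda,2\eps)$-admissible potential on $B_R(v_0)\cap H_\nu^T$ whose local means equal $\xi\cdot y+O(L_\delta+T)$.

Do this for all $v_0$ in a grid of spacing comparable to $R$, and glue with $|\nabla\chi_i|\le C/R$ and $m(y)=\xi\cdot y$. The result is $(\lambda,C\eps)$-admissible on $H_\nu^T$ and has bounded deviation from $\xi\cdot y$. By Lemma~\ref{l:op}(ii), $Z_T(\nu,\xi)\ge\lambda-C\eps$. Since $\eps$ and $T$ are arbitrary, (ii) follows.

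The proof of (i) is the same, with the grid $\Z^p$, with translations in place of shears, and with Lemma~\ref{l:id}(i) at the end.
\end{proof}

In the opposite direction, we can pass from constant slopes to variable ones. Let $(U,\Pi)$ be either $(\R^p,\R^p)$ or $(H_\nu^T,\nu^\perp)$. Let $\mathcal K$ be the set of $\xi\in\Pi$ for which there is a $(\lambda,\eps)$-admissible $\psi_\xi$ on $U$ with $\bar\psi_\xi-\xi\cdot y$ bounded. This set is convex and bounded. We regard functions on $\Pi$ as functions on $U$ by orthogonal projection.

\begin{lemma}\label{l:real}
There is $N$, depending on $\lambda$, $\eps>0$ and $U$, with the following property. Let $\Phi$ be locally Lipschitz on an open set $O\subset\Pi$, with $\dist(\nabla\Phi,\mathcal K)\le\eps$ a.e. Then there is a $(\lambda,C\eps)$-admissible potential $\psi$ on the part of $U$ over $\{y\in O:\dist(y,\partial O)>N\}$, with $|\bar\psi-\Phi|\le N$.
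\end{lemma}

\begin{proof}
Take a finite $\eps$-net $\{\xi_i\}$ of $\mathcal K$. Take smooth functions $\zeta_i$, supported in $B_{3\eps}(\xi_i)$, with $\sum\zeta_i^2=1$ on the closed $\eps$-neighborhood of $\mathcal K$. Let $\Phi_r$ be the mollification of $\Phi$ at scale $r$. Its gradient stays in that neighborhood, and $|\nabla^2\Phi_r|\le C/r$. Put $\chi_i=\zeta_i(\nabla\Phi_r)$ and
\[\psi=\Phi_r+\sum\chi_i^2(\psi_{\xi_i}-\xi_i\cdot y).\]
Then
\[\nabla\psi-\sum\chi_i^2\nabla\psi_{\xi_i}=\sum\chi_i^2(\nabla\Phi_r-\xi_i)+\sum(\psi_{\xi_i}-\xi_i\cdot y)\nabla\chi_i^2 .\]
The first sum is bounded by $3\eps$. The second has $\|\cdot\|_*=O(1/r)$, by Lemma~\ref{l:osc} and \eqref{sob}. Fix $r$ large and apply Lemma~\ref{l:op}(iii) and (i).
\end{proof}

\section{Characterization of the limit}\label{s:lim}

\begin{theorem}\label{t:lim}
If $\nu$ is generic a.e.\ on $\partial D$, then $\limsup_{\ell\to\infty}\lambda_\ell^1\le\Lambda(D)$. If in addition $p=2$ or the coefficients are invariant, then $\lambda_\ell^1\to\Lambda(D)$, and \eqref{HJ} has a solution with $\lambda=\Lambda(D)$.
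\end{theorem}

For the lower bound we first construct a potential in a boundary layer and then extend it inside. Write $E=\ell D$ and $\phi_\ell(y)=\ell\phi(y/\ell)$.

\begin{proposition}\label{p:layer}
Let $p=2$ and let $\nu$ be generic a.e., or let the coefficients be invariant. Suppose that $\phi$ satisfies the boundary inequality in \eqref{HJ}. Then for all $\eta,T>0$ and all large $\ell$ there is a $(\lambda,\eta)$-admissible potential $\psi$ on $E^T$ with
\begin{equation}\label{trace}
|\bar\psi-\phi_\ell|\le\eta\ell\quad\text{on }\partial E .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$, small compared with $\eta$, and $\delta\le\eps$ with $\varpi(C\delta)\le\eps/2$.

(i) \emph{Invariant coefficients.} Cover $\partial D$ by finitely many charts in which $D$ lies below a graph over some $\nu_i^\perp$ with slope at most $\delta$. Let $\Theta_i$ be the shear that maps a piece of $H_{\nu_i}$ onto the chart. For $v\in\nu_i^\perp$ and $x=\Theta_i(v)$, the linear map $D\Theta_i(v)$ sends $H_{\nu_i}$ onto $H_{\nu(x)}$. We transplant by this map and use $Z(\nu(x),\nabla_\tau\phi(x))\ge\lambda$. It follows that for a.e.\ $v$, the gradient of $\phi\circ\Theta_i$ along $\nu_i^\perp$ belongs to the set $\mathcal K$ of $H_{\nu_i}^{2T}$.

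Apply Lemma~\ref{l:real} to $\ell\,(\phi\circ\Theta_i)(\cdot/\ell)$ and transplant back by the dilated chart. In each chart we obtain a $(\lambda,C\eps)$-admissible potential whose local means differ from $\phi_\ell$ by a quantity bounded independently of $\ell$. Gluing these with $|\nabla\chi_i|=O(1/\ell)$ gives the result.

(ii) \emph{Two directions.} We treat each component $\Gamma$ of $\partial D$ separately. Let $\tau$ be its unit tangent and $\phi'=\nabla_\tau\phi\cdot\tau$. Let $\mathcal G\subset\Gamma$ be the set of full length where $\nu$ is generic, $\phi'$ exists and $Z(\nu,\phi'\tau)\ge\lambda$. For $x\in\mathcal G$ choose a $(\lambda,\eps)$-admissible $\psi_x$ on $H_{\nu(x)}^{2T}$ with
\[|\bar\psi_x(y)-\phi'(x)\,\tau(x)\cdot y|\le M(x)<\infty\quad\text{on }\partial H_{\nu(x)} .\]
Fix $R\ge(T+1)/\eps$ so large that $\{M\le\eps R\}$ has outer length greater than $|\Gamma|-\eps$. By Vitali's covering theorem there are finitely many disjoint arcs $I_i$, centered at points $x_i$ of this set, with the following properties:
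\begin{itemize}
\item their total length exceeds $|\Gamma|-2\eps$;
\item $|\nu-\nu(x_i)|\le\delta/R$ on $I_i$;
\item on $I_i$, the function $\phi$ differs by at most $\eps|I_i|$ from an affine function of arclength with slope $\phi'(x_i)$.
\end{itemize}

Let $s$ be the arclength on $\ell\Gamma$. For large $\ell$ we extend it to the adjacent layer with $|\nabla s|\le C$, by projecting along a smooth field transversal to $\Gamma$. Take equally spaced points $y_m\in\ell\Gamma$, with spacing between $R/20$ and $R/10$. Since $\mathcal G$ is dense, we can choose $x^m\in\mathcal G$ with $|\nu(x^m)-\nu(y_m/\ell)|\le\delta/R$. When $y_m\in\ell I_i$, we take $x^m=x_i$.

As $\nu(x^m)$ is generic, some $k\in\GG$ satisfies $|(y_m+k)\cdot\nu(x^m)|\le\delta$. So for large $\ell$ we can transplant $\psi_{x^m}$ to a $(\lambda,2\eps)$-admissible potential $\psi_m$ on $B_R(y_m)\cap E^T$. By Lemma~\ref{l:osc} and $T+1\le\eps R$, there is a function $\kappa_m(s)$ with
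\[|\kappa_m'|\le C,\qquad|\bar\psi_m-\kappa_m(s)|\le C\eps R\]
on this set. When $y_m\in\ell I_i$, we may take $\kappa_m$ affine with slope $\phi'(x_i)$.

Choose functions $\chi_m(s)$, supported within $R/5$ of $y_m$, with $\sum\chi_m^2=1$ and $|\chi_m'|\le C/R$. The function $h=\sum\chi_m^2\kappa_m'$ is bounded. It equals $\phi'(x_i)$ on $\ell I_i$, except within distance $R$ of the ends. Hence, for large $\ell$, its integral over any arc differs from the increment of $\phi_\ell$ by at most $C\eps\ell$. In particular, its mean $\bar h$ over $\ell\Gamma$ is $O(\eps)$. Therefore $h-\bar h$ has a single-valued primitive $\kappa$ with $|\kappa-\phi_\ell|\le C\eps\ell$. Put
\[\psi=\kappa(s)+\sum\chi_m^2\big(\psi_m-\kappa_m(s)\big).\]
Then
\[\nabla\psi-\sum\chi_m^2\nabla\psi_m=-\bar h\,\nabla s+\sum(\psi_m-\kappa_m)\nabla\chi_m^2,\]
and the right side has $\|\cdot\|_*\le C\eps$. By Lemma~\ref{l:op}, $\psi$ is $(\lambda,C\eps)$-admissible. It also satisfies \eqref{trace} with $C\eps$ in place of $\eta$.
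\end{proof}

\begin{proposition}\label{p:fill}
Let $\phi$ be Lipschitz with $\mu(\nabla\phi)\ge\lambda$ a.e.\ in $D$, and suppose that the conclusion of Proposition~\ref{p:layer} holds. Then $\liminf_{\ell\to\infty}\lambda_\ell^1\ge\lambda$.
\end{proposition}

\begin{proof}
Fix a small $\eps$. Let $\sigma$ be the support function of the compact convex set $\mathcal C=\{\mu\ge\lambda\}$, and let $\sigma_\eps(v)=\sigma(v)+\eps|v|$. Let $\psi$ be the potential in the layer. The parameters $\eta\le\eps$ and $T$ will be chosen in terms of $\eps$, and then $\ell$ is taken large.

\emph{Step 1.} There are $K\ge1$ and $\eta_0>0$, depending on $\eps$, such that for $\eta\le\eta_0$, $T\ge4K$ and $\ell$ large,
\begin{equation}\label{short}
\bar\psi(y)-\bar\psi(y')\le\sigma(y-y')+\eps K/4\qquad\text{if }y,y'\in\partial E,\ |y-y'|\le K .
\end{equation}
Otherwise there are counterexamples with $K_j\to\infty$, $\eta_j\to0$ and $\ell_j/K_j\to\infty$. Rescale them by $K_j$ around $y_j'$. By Lemma~\ref{l:osc}, a subsequence converges uniformly to a Lipschitz function on a closed half-ball of radius $3$. Apply Lemma~\ref{l:av}(i) at its points of differentiability, on balls that shrink sufficiently slowly. We find that its gradient lies in $\mathcal C$ a.e. So its increments are bounded by $\sigma$, a contradiction.

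\emph{Step 2.} If $\eta$ is small enough, then for every Lipschitz path $\gamma$ in $\overline E$ from $y'\in\partial E$ to $y\in\partial E$,
\begin{equation}\label{path}
\bar\psi(y)-\bar\psi(y')\le\int\sigma_\eps(\dot\gamma)+K .
\end{equation}
Indeed, choose $\rho>0$ so small that $\partial D$ is a graph of slope at most $\eps/C$ in every ball of radius $2\rho$ centered on it.

If $|y-y'|\le\rho\ell$, join the two points along the graph by $m\le1+2|y-y'|/K$ steps $v_i$ of length at most $K$, whose projections are equal. Then $\sum\sigma(v_i)\le\sigma(y-y')+\frac\eps2|y-y'|$. Summing \eqref{short}, we bound the left side of \eqref{path} by $\sigma_\eps(y-y')+K$. This suffices, because $\sigma_\eps$ is sublinear.

If $|y-y'|>\rho\ell$, then \eqref{trace} and $\nabla\phi\in\mathcal C$ bound the left side by $\int\sigma(\dot\gamma)+2\eta\ell$. This suffices when $2\eta\le\eps\rho$.

\emph{Step 3.} For $y\in\overline E$ define
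\[\Phi(y)=\inf\Big\{\bar\psi(y')+\int\sigma_\eps(\dot\gamma)\Big\},\]
where the infimum is over all $y'\in\partial E$ and all paths $\gamma$ in $\overline E$ from $y'$ to $y$. By \eqref{path}, $\Phi$ is finite and $|\Phi-\bar\psi|\le K$ on $\partial E$. Along segments in $\overline E$ its increments are bounded by $\sigma_\eps$, so $\dist(\nabla\Phi,\mathcal C)\le\eps$ a.e.

Put $d=\dist(\cdot,\partial E)$. Lemmas~\ref{l:id}(i) and \ref{l:real} give a $(\lambda,C\eps)$-admissible potential $\psi'$ on $\{d>N\}$ with $|\bar\psi'-\Phi|\le N$. The number $N$ depends on $\eps$ but not on $T$.

Let $r=N+K+10$ and $T=4re^{1/\eps}$. On $\{r\le d\le re^{1/\eps}\}$ we have $|\bar\psi-\bar\psi'|\le Cd$, since both functions are Lipschitz on large scales and nearly agree close to $\partial E$. Let $\vartheta$ be the function $\frac\pi2\eps\log(d/r)$ truncated to $[0,\frac\pi2]$. Then $|\nabla\vartheta|\le2\eps/d$. By Lemma~\ref{l:op}(iii), the potential $\psi\cos^2\vartheta+\psi'\sin^2\vartheta$ is $(\lambda,C\eps)$-admissible on $\overline E$. Proposition~\ref{p:H}(ii) gives $\lambda_\ell^1\ge\lambda-C\eps$ for all large $\ell$.
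\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lim}]
Take $\ell_j\to\infty$ with $\lambda_{\ell_j}^1\to\lambda:=\limsup\lambda_\ell^1$, and let $\psi_j$ be the potentials of Proposition~\ref{p:H}(i). Subtract constants and pass to a subsequence. By Lemma~\ref{l:osc}, the functions $\bar\psi_j(\ell_j\,\cdot)/\ell_j$ then converge uniformly on $\overline D$ to a Lipschitz function $\phi$.

Let $x$ be an interior point where $\phi$ is differentiable, or a boundary point with generic normal where $\phi|_{\partial D}$ is differentiable. If $r_j\to0$ slowly enough, \eqref{aff} holds with $y_j=\ell_jx$, $R_j=r_j\ell_j$ and $\xi=\nabla\phi(x)$, respectively $\xi=\nabla_\tau\phi(x)$. By Lemma~\ref{l:av} and Rademacher's theorem, $\phi$ satisfies \eqref{HJ}. Hence $\lambda\le\Lambda(D)$.

Under the additional hypothesis, Propositions~\ref{p:layer} and \ref{p:fill} give $\liminf\lambda_\ell^1\ge\Lambda(D)$.
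\end{proof}

\section{Dependence on the shape in a model problem}\label{s:model}

In this section and the next, $\omega=(-1,1)$, $b=0$ and $0<\delta<1$ is fixed. We take
\begin{equation}\label{model}
A=\begin{pmatrix}I+S&\delta e_p\\ \delta e_p^T&1\end{pmatrix},
\end{equation}
where $S$ is a skew-symmetric $p\times p$ matrix. For $p=1$ this is the model matrix of \cite{CRS}. For $|\delta'|<1$ and $\beta\in\R$, let $\zeta(\delta',\beta)$ be the infimum of
\[\int_{-\infty}^0\int_{-1}^1\big(W_t^2+2\delta'W_tW_z+W_z^2\big)\,dz\,dt+\beta\int_{-1}^1W(0,z)^2\,dz\]
over the $W\in H^1$ that vanish for $z=\pm1$ and satisfy $\|W\|_2=1$.

The function $\zeta$ is concave, even in $\delta'$ and nondecreasing in $\beta$. Hence it is nonincreasing in $|\delta'|$. We have $\zeta(0,0)=\pi^2/4$. By \cite[Theorems 3.1 and 5.2, Remark 5.1]{CRS},
\[\nu_\infty:=\zeta(\delta,0)<\pi^2/4 .\]
By concavity, $\zeta(\delta',0)>\nu_\infty$ for $|\delta'|<\delta$.

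Since $\cos(\pi z/2)$ is a positive solution in the strip, functions that vanish at $t=0$ have Rayleigh quotient at least $\pi^2/4$. It follows that $\nu_\infty$ is an isolated simple eigenvalue, and that its normalized eigenfunction satisfies $k_0:=\int W(0,z)^2dz>0$. Perturbation theory and concavity give
\begin{equation}\label{zeta}
\zeta(\delta,\beta)=\nu_\infty+k_0\beta+O(\beta^2),\qquad\zeta(\delta,\beta)\le\nu_\infty+k_0\beta .
\end{equation}

\begin{lemma}\label{l:const}
Let $S$ and $c$ be constant. A constant field $g\in\R^p$ is admissible on $\R^p$ at the level $\pi^2/4+c-|g|^2$, and on $\overline{H_\nu}$ at the level
\[\zeta(\delta\nu_p,Sg\cdot\nu)+c-|g|^2 .\]
For $\nu=\pm e_p$ and $g\perp\nu$, the latter number equals $Z(\nu,g)$.
\end{lemma}

\begin{proof}
Let $A_0$ be the matrix \eqref{model} with $S=0$. Then
\[G(u,g)=A_0\nabla u\cdot\nabla u+(c-|g|^2)u^2+Sg\cdot\nabla_y(u^2).\]
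On $H_\nu$, the last term integrates to a Robin term with coefficient $\beta=Sg\cdot\nu$. Consider the ground state on $(-T,0)\times\omega$ of the form defining $\zeta(\delta\nu_p,\beta)$, with the Dirichlet condition at $t=-T$. As a function of $(y\cdot\nu,z)$, it is a positive solution of the symmetric Robin problem on $H_\nu^T\times\omega$. The ground state representation and the limit $T\to\infty$ give the level on $\overline{H_\nu}$. On $\R^p$ we use $\cos(\pi z/2)$ in the same way.

Now let $\nu=\pm e_p$ and $g\perp\nu$. For functions $W,W'$ of $(y_p,z)$, the integrand of $\mathcal E(e^{g\cdot y}W,e^{-g\cdot y}W')$ is
\[A_0\nabla W\cdot\nabla W'+(c-|g|^2)WW'+Sg\cdot\nabla_y(WW').\]
This is symmetric, and Lemma~\ref{l:id}(ii) gives the last claim.
\end{proof}

\begin{theorem}\label{t:shape}
Let $p=2$, $c=0$ and $S\xi=\gamma(\xi_2,-\xi_1)$ with $\gamma>0$. Let $D_a=\{y_1^2/a^2+y_2^2<1\}$. Then $\Lambda(D_a)>\nu_\infty$ for every $a>0$, while $\Lambda(D_a)\to\nu_\infty$ as $a\to\infty$.
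\end{theorem}

\begin{proof}
With $\tau=(-\nu_2,\nu_1)$ we have $S\tau=\gamma\nu$. By Lemma~\ref{l:const},
\[Z(\nu,t\tau)\ge\zeta(\delta\nu_2,\gamma t)-t^2 .\]
Take $\phi=-\eps y_1y_2$. Its tangential derivative equals $\eps$ at both points where $\nu=\pm e_2$. On a fixed neighborhood of these points, \eqref{zeta} gives $Z\ge\nu_\infty+k_0\gamma\eps/2-O(\eps^2)$. On the rest of the boundary, $|\nu_2|$ stays away from $1$, so $Z$ exceeds $\nu_\infty$ by a fixed amount when $\eps$ is small. The same is true of $\mu(\nabla\phi)$. Hence $\Lambda(D_a)>\nu_\infty$.

Suppose now that \eqref{HJ} holds with $\lambda=\nu_\infty+\theta$, $\theta>0$, for arbitrarily large $a$. Write $\nabla_\tau\phi=\phi'\tau$. Then $|\phi'|\le C$, with $C$ independent of $a$. Lemma~\ref{l:const} and \eqref{zeta} give $Z(\pm e_2,t\tau)\le\nu_\infty+k_0\gamma t$. Transplanting by a rotation and using Lemma~\ref{l:op}(ii), we deduce that $\phi'\ge\theta/(2k_0\gamma)$ a.e.\ where $|\nu_1|$ is smaller than a constant depending on $\theta$. The proportion of $\partial D_a$ formed by these points tends to $1$ as $a\to\infty$. This contradicts $\int_{\partial D_a}\phi'=0$.
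\end{proof}

All ellipses have the same set of normals. So no formula involving only the half-cylinders taken one at a time can give the limit.

\section{Nonexistence of the limit in three directions}\label{s:three}

\begin{theorem}\label{t:three}
Let $p=3$ and let $D$ be the unit ball. There are $P>0$ and smooth $P$-periodic functions $S(y_3)$ and $c(y_3)$ such that, with $A$ given by \eqref{model} and with $N$ running over the integers,
\[\limsup_{N\to\infty}\lambda^1_{NP}<\liminf_{N\to\infty}\lambda^1_{(N+1/2)P}.\]
\end{theorem}

A dilation of all the variables makes the period equal to $1$.

\begin{proof}
\emph{The coefficients.} Let $\Delta\subset\R^2\times\{0\}$ be the triangle with vertices
\[a_1=(1,0),\qquad a_2=\big(-\tfrac12,\tfrac{\sqrt3}2\big),\qquad a_3=\big(-\tfrac12,-\tfrac{\sqrt3}2\big).\]
We fix, in this order, a small $\eta$, a large $q_0$, and small numbers $h$, $\theta_0$, $\eps$.

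Let $a:\R\to\Delta$ be smooth and $1$-periodic, with $a(-hr^2)$ equal to $a_1$ for $0\le r\le1-3\eta$, to $a_2$ for $r=1-2\eta$, and to $a_3$ for $r=1-\eta$. Let $q:\R\to[0,q_0]$ be smooth and $1$-periodic, equal to $0$ on $[-h,0]$ and to $q_0$ outside $[-2h,h]+\Z$. With $a$ and $q$ evaluated at $y_3/P$, we set
\[S\xi=\frac{2\eps}{k_0}\big((a\cdot\xi)e_3-\xi_3a\big),\qquad c=\eps^2(q-|a|^2).\]
We shall prove that, for arbitrary sequences $P\to\infty$ and $N\to\infty$,
\begin{align}
\limsup\lambda^1_{NP}&\le\nu_\infty-(0.91)^2\eps^2,\label{low}\\
\liminf\lambda^1_{(N+1/2)P}&\ge\nu_\infty-(0.88)^2\eps^2.\label{high}
\end{align}
The theorem then holds for every large $P$. Note that Proposition~\ref{p:H}, Lemma~\ref{l:osc} and Lemma~\ref{l:op}(i)--(iii) do not use periodicity, so their constants do not depend on $P$.

\emph{Proof of \eqref{low}.} Let $\ell=NP$, and pass to a subsequence along which $\lambda_\ell^1\to\lambda$. Put $R=\sqrt{2h\ell P}$. For $v\in\R^2$ with $|v|\le1$, let $y(v)$ be the point of the upper hemisphere over $Rv$. Its height satisfies
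\[y_3(v)/P=N-h|v|^2+o(1).\]
Let $\psi$ be the potential of Proposition~\ref{p:H}(i). Along a subsequence, $\big(\bar\psi(y(v))-\bar\psi(y(0))\big)/R$ converges uniformly to a Lipschitz function $\phi(v)$.

Let $\phi$ be differentiable at $v$, where $|v|<1$. Consider the layer of depth $\sqrt P$ within distance $o(R)$ of $y(v)$. There the coefficients differ by $o(1)$ from the constants given by $a=a(-h|v|^2)$ and $q=0$. By \eqref{tame}, $\psi$ is $(\lambda,o(1))$-admissible there for these constant coefficients. We apply Lemma~\ref{l:av}(ii) to them, and then Lemma~\ref{l:const} and \eqref{zeta}. This gives
\[\lambda\le\zeta\Big(\delta,\frac{2\eps}{k_0}a\cdot\nabla\phi\Big)-\eps^2|a|^2-|\nabla\phi|^2\le\nu_\infty-|\nabla\phi-\eps a|^2 .\]
Since $a$ is continuous, mollifying $\phi$ shows that every closed Lipschitz curve $\gamma$ in the open unit disc satisfies
\begin{equation}\label{loop}
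\eps\oint_\gamma a(-h|v|^2)\cdot dv\le\sqrt{\nu_\infty-\lambda}\;|\gamma| .
\end{equation}

Let $\gamma$ run along the horizontal diameter from left to right, then counterclockwise along the circle $|v|=1-2\eta$ through the first quadrant, and then along $|v|=1-\eta$ through the second quadrant. Close it up with radial segments of length $O(\eta)$. Then $|\gamma|=2+\pi+O(\eta)$, and the integral in \eqref{loop} equals
\[2+a_2\cdot(-1,1)+a_3\cdot(-1,-1)+O(\eta)=3+\sqrt3+O(\eta).\]
Since $(3+\sqrt3)/(2+\pi)>0.92$, we obtain \eqref{low} for small $\eta$.

\emph{Proof of \eqref{high}.} Let $\ell=(N+\frac12)P$. We use polar coordinates $(\rho,\theta)$ in the $(y_1,y_2)$-plane, with frame $e_\rho,e_\theta$.

For each $\theta$, the numbers $a\cdot e_\theta$ with $a\in\Delta$ fill an interval of length at most $\sqrt3$. Its midpoint changes sign under $\theta\mapsto\theta+\pi$, and so has mean zero. Since $\sqrt3/2<0.87$, there is a smooth $2\pi$-periodic function $F$ with
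\begin{equation}\label{F}
|F'(\theta)-a\cdot e_\theta|\le0.87\quad\text{for all }a\in\Delta .
\end{equation}

On the upper hemisphere, for $\rho\le\ell/2$, we use the variable $t=(\ell-y_3)/P$ and write $\rho=\rho(t)$. Then
\[\rho'=Py_3/\rho\ge P,\qquad \rho'/\rho+|\rho''|/\rho'\le C\quad\text{for }t\ge\tfrac18 .\]
At these boundary points, $a$ and $q$ are evaluated at $\frac12-t$. Hence $q=q_0$ outside a periodic family $\mathcal I$ of $t$-intervals of length $3h$, located near $\frac12+\Z$. Choose a smooth function $\chi(\theta,t)$, $1$-periodic in $t$ and supported within distance $h$ of $\mathcal I$, such that
\[\partial_t\chi=a\cdot e_\rho-F\ \text{ on }\mathcal I,\qquad|\chi|+|\partial_\theta\chi|\le Ch,\qquad|\partial_t\chi|\le C .\]
It suffices to integrate in $t$ from the left end of each interval and to multiply by a cut-off. Let $\chi_0(t)$ be smooth, equal to $0$ for $t\le\frac18$ and to $1$ for $t\ge\frac14$. Define a function of $(y_1,y_2)$ by
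\[\Psi_+=\chi_0(t)\,\rho F(\theta)+\rho'(t)\chi(\theta,t).\]
We have $|\Psi_+|\le C\ell$ and $|\nabla\Psi_+|\le C$, with $C$ independent of $h$ and $q_0$. Also $|\nabla^2\Psi_+|=O(1/P)$. For $t\in\mathcal I$,
\[\partial_\rho\Psi_+=a\cdot e_\rho+O(h),\qquad\rho^{-1}\partial_\theta\Psi_+=F'+O(h).\]
By \eqref{F}, $|\nabla\Psi_+-a|\le0.87+Ch$ there. Taking $q_0$ large and then $h$ small, we get
\begin{equation}\label{cap}
q-|\nabla\Psi_+-a|^2\ge-(0.875)^2
\end{equation}
on the upper hemisphere for $\rho\le\ell/2$.

On the lower hemisphere the coefficients are evaluated at $\frac12+t$, where $t=(\ell+y_3)/P$. The same construction, with $(-a,-F)$ in place of $(a,F)$, gives a function $\Psi_-$ that satisfies \eqref{cap} with $-a$ in place of $a$.

Multiply $\Psi_\pm$ by smooth cut-off functions of $y/\ell$ with disjoint supports, and add. We obtain a function $\Psi(y)$ on $\ell\overline D$ that equals $\Psi_\pm$ near the two caps of the sphere where $\rho\le\ell/4$. It satisfies $|\nabla\Psi|\le C$ and $|\nabla^2\Psi|=O(1/P)$.

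Let $g=\eps\nabla\Psi$. At each point we freeze $g$ and the coefficients, and compute the level given by Lemma~\ref{l:const}.
\begin{itemize}
\item At interior points the level is $\pi^2/4-O(\eps^2)$.
\item At boundary points with $\rho\ge\theta_0\ell$ it is at least $\zeta(\delta\sqrt{1-\theta_0^2},0)-O(\eps^2)$.
\item On the two caps $\rho\le\theta_0\ell$ we have $k_0Sg\cdot\nu=2\eps^2\nu_3\,a\cdot\nabla\Psi_\pm$. By the monotonicity of $\zeta$ in $|\delta'|$ and by \eqref{zeta}, the level is at least
\[\nu_\infty+\eps^2\big(q-|\nabla\Psi_\pm\mp a|^2-C\theta_0^2\big)-O(\eps^4).\]
\end{itemize}
Choose $\theta_0$ and then $\eps$ small. By \eqref{cap}, all these levels are at least $\lambda_*:=\nu_\infty-(0.88)^2\eps^2$.

On balls of a fixed radius $r$, the coefficients, the field $g$ and the normal vary by $o(1)$, uniformly. Transplanting for the frozen coefficients and using \eqref{tame} and Lemma~\ref{l:op}(i), we see that $g$ is $(\lambda_*,o(1))$-admissible on each such ball. By Lemma~\ref{l:op}(iii), it is $(\lambda_*,C/r+o(1))$-admissible on $\ell\overline D$. Since $g$ is a gradient and $r$ is arbitrary, Proposition~\ref{p:H}(ii) gives \eqref{high}.
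\end{proof}

\noindent\underline{Open Problem:} Describe the set of limit points of $\lambda_\ell^1$ for periodic nonsymmetric operators when $p\ge3$ and $D$ is uniformly convex. By Theorem~\ref{t:lim}, it is bounded above by $\Lambda(D)$.

\section{Some additional results}\label{s:add}

For symmetric operators the phenomena of the last two sections do not occur, and the dichotomy of Theorem~A extends to periodic coefficients. Let $W$ be the positive periodic eigenfunction for $\mu(0)$, and let $(A\nabla W)_y$ denote the first $p$ components of $A\nabla W$.

\begin{theorem}\label{t:sym}
Let $A$ be symmetric, $b=0$ and $p\ge2$. For every bounded $C^1$ domain $D$,
\[\lim_{\ell\to\infty}\lambda_\ell^1=\lambda_\infty:=\inf\{Z(\nu,0):\nu\text{ generic}\}.\]
If $(A\nabla W)_y\not\equiv0$, then $\lambda_\infty<\mu(0)$. Otherwise $\lambda_\ell^1=\mu(0)$ for all $\ell$.
\end{theorem}

\begin{proof}
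Here $G(u,g)\le G(u,0)$. Hence $Z(\nu,0)$ is the bottom of the spectrum on $H_\nu\times\omega$, and the zero field is $\lambda_\ell^1$-admissible on $\ell\overline D$.

Every generic $\nu$ is the normal at some point of $\partial D$. By \eqref{rec}, we can transplant from a neighborhood of this point to any bounded subset of $\overline{H_\nu}$, with an error that is arbitrarily small for large $\ell$. So $Z(\nu,0)\ge\limsup\lambda_\ell^1$.

Conversely, generic directions are dense. Given $R$ and $\eps$, transplanting from generic half-spaces therefore shows that the zero field is $(\lambda_\infty,\eps)$-admissible on each ball of radius $R$ in $\ell\overline D$, once $\ell$ is large. Gluing gives $\liminf\lambda_\ell^1\ge\lambda_\infty-C(\eps+1/R)$. The same transplanting shows that the zero field is $\lambda_\infty$-admissible on every half-space, generic or not.

Suppose that $\lambda_\infty\ge\mu(0)$, and fix $i\le p$ and $s\in\R$. The form $\mathcal E(u,u)-\mu(0)\|u\|_2^2$ is then nonnegative on both $\{y_i<s\}$ and $\{y_i>s\}$. This extends to functions that are periodic in the other components of $y$, integrated over one period. Let $\eta$ be such a function, smooth and compactly supported in $(y_i,z)$. Test the sum of the two forms with
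\[\chi(y_i)W+t\,\eta\,1_{\{y_i<s\}},\]
where $\chi$ is a cut-off equal to $1$ on the support of $\eta$. At $t=0$ the value is $\int W^2A\nabla\chi\cdot\nabla\chi$, which can be made arbitrarily small. So the term linear in $t$ vanishes:
\[\int_{\{y_i<s\}}A\nabla W\cdot\nabla\eta+(c-\mu(0))W\eta=0 .\]
Since $s$ is arbitrary, the integral of the same integrand against any smooth $\theta(y_i)$ is zero. Comparing with the equation for $W$ tested with $\theta\eta$, we get $\int\theta'\eta\,(A\nabla W)_i=0$. Hence $(A\nabla W)_y\equiv0$.

Finally, if $(A\nabla W)_y\equiv0$, then $W$ is a positive weak solution of \eqref{P} with $\lambda=\mu(0)$ for every $\ell$. So $\lambda_\ell^1=\mu(0)$.
\end{proof}

\end{document}
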